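\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[colorlinks=true]{hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\di{\mathrm{d}}
\def\bk{\boldsymbol{k}}
\def\bx{\boldsymbol{x}}
\def\M{\mathcal{M}}
\def\T{\mathcal{T}}
\def\I{\mathrm{Im}\,}

\begin{document}
\begin{center}
{\Large\bf Causal LSZ reduction and positivity bounds\\[.3cm] for the $S$-matrix without boosts}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.5cm}

\hrule\vspace{.3cm}
{\small\noindent\textbf{Abstract}\quad
The $S$-matrix of Goldstones at finite charge is believed to lack the analyticity needed for dispersive arguments. We show that analyticity in the complexified four-momentum can be restored, because the LSZ reduction can be carried out with a non-local operator supported in the forward lightcone. We give this operator in closed form for weakly coupled scalars, and prove that it exists for stable subluminal excitations of a general microcausal theory. On shell and at fixed real energies, the tree-level amplitude of a scalar superfluid obeys a dispersion relation with a positive discontinuity, at any density. This gives infinitely many positivity bounds and a sum rule for the speed of sound. The bounds survive the coupling to an interacting neutral sector, but a massive vector coupled to the charge can violate them.}
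\vspace{.3cm}\hrule

\tableofcontents

\section{Introduction}
Dispersion relations turn causality and unitarity into inequalities on the couplings of an effective field theory (EFT) \cite{Adams,Moments,TWZ,CHVD,EFThedron}. Their derivation uses boost invariance at several steps. A superfluid, like a cosmological background, singles out a rest frame, and one would like to know which of these steps survive for its excitations.

Bounds without boosts were proposed in \cite{Baumann,Grall}, taking analyticity as an assumption. That assumption was then tested for a complex scalar at finite charge. Creminelli, Delladio, Janssen, Longo and Senatore \cite{CDJLS} found that the LSZ formula introduces branch points which destroy even the primitive domain of analyticity, where the imaginary part of the four-momentum lies in the forward lightcone. They proved that no local differential operator can perform the reduction, and left open whether some other prescription preserves analyticity. Hui, Kourkoulou, Nicolis, Podo and Zhou \cite{Hui} found a tree-level cut in the center-of-mass amplitude. They also observed a pattern of signs in its derivatives, for which they gave a general argument at low density. Later progress has come mostly from two-point functions \cite{CJS,Heller,HNPZ,CLSZ}, and includes sharp bounds on the dispersion law of the Goldstone \cite{CMM,PS}.

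In this paper we return to the $S$-matrix. After introducing the models (section~\ref{secmodel}), we answer the question left open in \cite{CDJLS}: there is a reduction formula that preserves the whole primitive domain (section~\ref{secLSZ}). The operator acting on each leg cannot be local, but it is enough that its kernel vanish outside the forward lightcone. We construct such an operator for the model of \cite{CDJLS}, then for any number of scalars, and finally without reference to a Lagrangian. The last construction also shows that the primitive domain, taken alone, does not constrain the physical forward amplitude.

To obtain bounds we therefore stay on shell, and continue in the Mandelstam variable $s$ at fixed real energies (section~\ref{secS} and appendices~\ref{appneutral} and \ref{appU1}). Energies and Mandelstam variables are treated as independent in the boostless bootstrap \cite{Boostless}. For positivity arguments this continuation was discarded in \cite{MN}, since at large $s$ it leaves the region where the optical theorem applies. We show that in a large class of superfluids the discontinuity is positive all the same, with no expansion in the density. The charged fields are treated at tree level, as in \cite{CDJLS,Hui}. Section~\ref{secvector} shows by an example that some restriction on the UV completion is necessary, and section~\ref{secconc} lists what remains open.

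\section{\label{secmodel}Scalars at finite charge}
Take $N$ real scalars with $\mathcal L=\frac12(\partial\Phi)^2-V(\Phi)$, where $V$ is invariant under the rotations generated by an antisymmetric matrix $Q$. Our signature is such that $k^2=\omega^2-\bk^2$. At chemical potential $\mu$ we write $\Phi=e^{\mu tQ}\varphi$ and $B\equiv2\mu Q$, which gives
\be\label{eq:L}
\mathcal L=\frac12(\partial\varphi)^2+\frac12\dot\varphi^TB\varphi-U(\varphi)\,,\qquad U\equiv V-\frac18|B\varphi|^2\,.
\ee
Only the second term breaks boosts, and it is quadratic in the fields. We expand around a minimum $\bar\varphi$ of $U$ with $B\bar\varphi\neq0$. The Hessian $H\ge0$ of $U$ annihilates $B\bar\varphi$, and we assume that it has no other null direction. The kinetic matrix and the retarded propagator are
\be\label{eq:K}
K(k)=k^2-H+i\omega B\,,\qquad G(k)=-K(k)^{-1}\,.
\ee

The propagator can be decomposed in two ways. At fixed real $\bk$ one sums over the particles, with energies $E_l(\bk)$ and overlaps $Z^a_l=\langle0|\varphi^a(0)|l,\bk\rangle$. For a diagonal entry,
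\be\label{eq:Gk}
G^{aa}=\sum_l\frac{|Z^a_l(\bk)|^2}{E_l(\bk)^2-\omega^2}\,.
\ee
At fixed real $\omega$, on the other hand, $H-i\omega B$ is a \emph{Hermitian} matrix. It has real eigenvalues $m_l^2(\omega)$ and orthonormal eigenvectors $e_l(\omega)=\bar e_l(-\omega)$, so that
\be\label{eq:Gomega}
G^{ab}=\sum_l\frac{e^a_l(\omega)\,\bar e^b_l(\omega)}{m_l^2(\omega)-k^2}\,.
\ee
The Goldstone corresponds to the lowest eigenvalue, $l=-$, which we take to be simple at the energies considered. Its shell is $k^2=m_-^2(\omega)$. The expectation value of $H-i\omega B$ on the real vector $B\bar\varphi$ vanishes, so $m_-^2\le0$ and the Goldstone is never timelike. The residue of \eqref{eq:Gomega} in $\omega^2$ gives its overlap,
\be\label{eq:Z}
Z^a(\omega)=\sqrt{\zeta(\omega)}\;e^a_-(\omega)\,,\qquad \zeta^{-1}\equiv1-\frac{\di m_-^2}{\di\omega^2}\,,\qquad \zeta(0)=c_s^2\,,
\ee
where $c_s$ is the speed of sound.

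\subsection{The $U(1)$ model}
The model of \cite{CDJLS,Hui} has $\varphi=(\pi,v+h)$ and $U=\frac\lambda4(2vh+h^2+\pi^2)^2$. We set $M^2\equiv2\lambda v^2$, $\beta\equiv2\mu$ and $\Delta^2\equiv M^2+\beta^2$.\footnote{Our $\beta$ is called $\mu^2/v$ in \cite{CDJLS}. The polar fields used there coincide with $\pi$ and $h$ at linear order, so the LSZ operator found below applies to either choice.} Then
\be\label{eq:KU1}
K=\begin{pmatrix}k^2&i\beta\omega\\-i\beta\omega&k^2-M^2\end{pmatrix},\qquad D\equiv\det K=k^2(k^2-M^2)-\beta^2\omega^2\,.
\ee
The diagonalization at fixed $\omega$, used in \cite{CDJLS} to estimate decay rates, reads
\be\label{eq:eigen}
m_\pm^2=\frac{M^2\pm\sqrt{M^4+4\beta^2\omega^2}}2\,,\qquad
e_-=\begin{pmatrix}\cos\chi\\-i\sin\chi\end{pmatrix},\qquad
e_+=\begin{pmatrix}-i\sin\chi\\\cos\chi\end{pmatrix},
\ee
with $\tan2\chi(\omega)=2\beta\omega/M^2$ and $|\chi|<\pi/4$.

\section{\label{secLSZ}LSZ reduction formula and analyticity}
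The primitive domain is the tube
\be
\T=\{k\in\mathbb C^4:\ \delta\equiv\I\omega-|\I\bk|>0\}\,.
\ee
We call a function \emph{causal} if it is the Fourier transform of a tempered distribution supported in the closed forward lightcone. This is equivalent to being analytic in $\T$ and bounded there by a multiple of $(1+|k|)^n(1+\delta^{-m})$, for some $n$ and $m$ \cite{BLOT,CLSZ}. Products and real translates of causal functions are causal. We will use repeatedly that
\be\label{eq:tube}
k\in\T\quad\Longrightarrow\quad k^2\notin[0,\infty)\,.
\ee
Indeed, write $k=a+ib$ with $b$ timelike. If $k^2$ is real then $a\cdot b=0$, so $a^2\le0$ and $k^2=a^2-b^2<0$.

Consider the process $p_1+q_1\to p_2+q_2$. Let $\pi$ be a Hermitian local field that interpolates the particles $q_{1,2}$, whose energy is $E(\bk)$. We fix the phases of the states so that the overlap $Z(\bk)$ is positive. Following \cite{CDJLS}, we keep $p_1$ and $p_2$ real and on shell, set $q_{1,2}=q\pm\frac12(p_2-p_1)$, and start from the connected matrix element
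\be
R(q)=i\int\di^4z\,e^{iq\cdot z}\,\theta(z^0)\,\langle\boldsymbol p_2|[\pi(z/2),\pi(-z/2)]|\boldsymbol p_1\rangle_c\,.
\ee
Assuming as usual that the integrand is tempered, microcausality makes $R$ causal. The LSZ formula of \cite{CDJLS} states that the scattering amplitude is the on-shell limit of
\be\label{eq:Mhat}
\widehat\M(q)=L(q_1)\,L(q_2)\,R(q)\,,
\ee
for any function $L$ such that, at real $\bk$,
\be\label{eq:LSZcond}
L(\omega,\bk)=\frac{\omega^2-E(\bk)^2}{Z(\bk)}\,\big(1+o(1)\big)\qquad\text{for }\omega=E(\bk)+i\epsilon\,,\ \ \epsilon\to0^+\,.
\ee
The choice $L=(\omega^2-E^2)/Z$ has branch points in $\T$, and in the $U(1)$ model no polynomial obeys \eqref{eq:LSZcond} \cite{CDJLS}. We are going to prove that \emph{Eq.~\eqref{eq:LSZcond} has a causal solution}. With that solution $\widehat\M$ is a product of causal functions. It is therefore analytic and polynomially bounded in all of $\T$, exactly as in a Lorentz invariant theory.

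\subsection{The $U(1)$ model}
The residue of $G^{\pi\pi}=(M^2-k^2)/D$ gives, on shell,
\be\label{eq:Zk2}
Z^2=\frac{k^2-M^2}{\partial D/\partial\omega^2}=\frac{M^2-k^2}{\Delta^2-2k^2}\,.
\ee
The expression of \cite{CDJLS} is recovered by substituting $\Delta^2-2k^2=\sqrt{\Delta^4+4\beta^2\bk^2}$, which holds on the Goldstone branch. If we do not substitute, $Z$ is a function of the invariant $k^2$ alone, and it is singular only at positive $k^2$. We therefore define
\be\label{eq:LU1}
L(k)=-\frac{k^2(k^2-M^2)-\beta^2\omega^2}{\sqrt{M^2-k^2}\,\sqrt{\Delta^2-2k^2}}\,,
\ee
with principal square roots. Near the Goldstone shell $D\simeq-(\Delta^2-2k^2)(\omega^2-E^2)$, so \eqref{eq:LSZcond} follows from \eqref{eq:Zk2}. Analyticity in $\T$ follows from \eqref{eq:tube}. The causal support is manifest in the equivalent form
\be
L(k)=\frac{D(k)}{\sqrt2}\int_0^\pi\frac{\di\alpha}{\pi}\,\frac1{k^2-m_\alpha^2}\,,\qquad m_\alpha^2\equiv M^2\cos^2\alpha+\frac{\Delta^2}2\sin^2\alpha\,.
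\ee
In position space this is a differential operator of fourth order, followed by an average of retarded Klein--Gordon propagators.

The function \eqref{eq:LU1} is even in $k$. It is also analytic in the backward tube and in a complex neighborhood of the whole real Goldstone shell, so it adds no discontinuity there.

It is now clear where the singularities of \cite{CDJLS} come from. The complexified shell has branch points at $k^2=\Delta^2/2$, which lie outside $\T$. Extending $E$ and $Z$ off shell as functions of $\bk$ alone copies these points to every value of $\omega$, and the copies enter $\T$.

\subsection{Any number of scalars}
For $N>2$ the overlap need not be a function of $k^2$, but the construction generalizes. Let $\pi$ be any component of $\varphi$. Let $D=\det K$, and let $C$ be the determinant of $K$ with the row and the column of $\pi$ removed, so that $G^{\pi\pi}=-C/D$. Both polynomials are even in $\omega$, because $K(-\omega)=K(\omega)^T$. We claim that
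\be\label{eq:LN}
L=\frac DC\,\mathcal Z\,,\qquad \mathcal Z\equiv\sqrt{\frac C{D'}}\,,\qquad D'\equiv\frac{\partial D}{\partial\omega^2}\bigg|_{\bk}
\ee
is causal, and that it obeys \eqref{eq:LSZcond} on every non-degenerate branch with $Z\neq0$.

We first locate the zeros. For a complex unit vector $w$, the number $b\equiv iw^\dagger Bw$ is real, and
\be
w^\dagger Kw=\Big(\omega+\frac b2\Big)^2-\bk^2-\Big(w^\dagger Hw+\frac{b^2}4\Big)\,.
\ee
A real shift of $\omega$ preserves $\T$ and the last bracket is non-negative. By \eqref{eq:tube}, $w^\dagger Kw\ne0$ in $\T$, and hence $D\neq0$ there. Restricting to vectors with $w^\pi=0$ gives $C\ne0$.

At fixed complex $\bk$, the roots in $\omega$ of $D$ and $C$ thus lie in the half-plane $\I\omega\le|\I\bk|$. By the Gauss--Lucas theorem, the roots of $\partial_\omega D=2\omega D'$ lie in the convex hull of those of $D$, hence in the same half-plane. (This step is standard for hyperbolic polynomials \cite{Garding}.) Now $C$ and $D'$ have degree $2N-2$ in $\omega$, with leading coefficients $1$ and $N$. Factorizing them we get, in $\T$,
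\be
|C|\ge\delta^{2N-2}\,,\qquad|D'|\ge N\delta^{2N-2}\,,\qquad|L|\le\frac{|D|}{\sqrt N\,\delta^{2N-2}}\,.
\ee
Since $\T$ is convex, $C/D'$ has a single-valued analytic square root. Therefore $L$ is causal.

It remains to take the on-shell limit. For real $\bk$ one has $D=\prod_l(\omega^2-E_l^2)$, and \eqref{eq:Gk} gives
\be
\mathcal Z^2=\sum_l\frac{|Z^\pi_l|^2}{E_l^2-\omega^2}\bigg/\sum_l\frac1{E_l^2-\omega^2}\,.
\ee
For $\I\omega>0$ the two sums are either both positive or have imaginary parts of the same sign, so their ratio is never negative. We can thus fix the overall sign of $\mathcal Z$ so that $\mathrm{Re}\,\mathcal Z>0$ for all real $\bk$. As $\omega\to E_l$ we then have $\mathcal Z\to|Z_l^\pi|$ and $D/C\simeq(\omega^2-E_l^2)/|Z_l^\pi|^2$. This proves \eqref{eq:LSZcond}.

\subsection{\label{secgeneral}A general microcausal theory}
We now drop the Lagrangian and the assumption of weak coupling. Let $G$ be the exact retarded two-point function of $\pi$ in a stationary, homogeneous and isotropic state. We will show that a causal $L$ obeying \eqref{eq:LSZcond} on a rotationally invariant open set $O$ of real momenta exists under two conditions.
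\begin{enumerate}
\item[(i)] There is a stable subluminal particle on $O$. That is, $G=Z^2(E^2-\omega^2)^{-1}(1+o(1))$ in the limit of \eqref{eq:LSZcond}, with $E$ and $Z$ smooth and positive and $|\nabla E|<1$. The function $g\equiv Z^3/2E$ is integrable on $O$ after division by a power of $1+|\bk|$.
\item[(ii)] $1/G$ is causal.
\end{enumerate}
The group velocity in (i) may approach $1$ at large momentum. Microcausality already requires $|\nabla E|\le1$ for a non-dissipative branch \cite{HNPZ,PS}, so the inequality only excludes exactly luminal points. Condition (ii) is automatic for a passive state, such as a ground state, if $G$ vanishes at infinity. In that case $\I(\omega G)>0$ throughout $\T$ \cite{CLSZ}. Then $-1/(\omega G)$ is analytic in $\T$ with positive imaginary part, and every such function is causal \cite{Vladimirov}.

It is enough to construct a causal function $F$ such that, for each $\bk\in O$,
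\be\label{eq:F}
F(\omega,\bk)=\frac{g(\bk)}{\omega-E(\bk)}+\mathcal O(1)\qquad\text{as }\omega\to E(\bk)\,,\ \ \I\omega>0\,.
\ee
Indeed $G^{-2}\simeq4E^2(\omega-E)^2/Z^4$, so that
\be
L=F/G^2
\ee
is causal and behaves as $2E(\omega-E)/Z$, which is \eqref{eq:LSZcond}.

The construction rests on a fact familiar from Haag--Ruelle theory \cite{Ruelle}: a subluminal wave packet ends up inside the lightcone. Using a locally finite partition of unity on $O$, write $g=\sum_{j\ge1}g_j$, with $g_j$ smooth and of compact support and $\sum_j|g_j|=|g|$. Define
\be
\psi_j(t,\bx)=\int\frac{\di^3\bk}{(2\pi)^3}\,g_j(\bk)\,e^{-iE(\bk)t+i\bk\cdot\bx}\,.
\ee
On the support of $g_j$ one has $|\nabla E|\le v_j<1$. In the region $0\le t\le|\bx|$ the gradient of the phase then obeys $|\bx-t\nabla E|\ge(1-v_j)|\bx|$, and its higher derivatives are $\mathcal O(|\bx|)$. Repeated integration by parts shows that $\psi_j$ decays in this region faster than any power of $|\bx|$. We can therefore choose times $T_j>0$ so large that
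\be\label{eq:tail}
\int_{T_j<t<|\bx|}\di^4x\,|\psi_j|\le2^{-j}\,.
\ee
We switch on each packet at its own time and cut off its tail outside the lightcone:
\be
f\equiv-i\sum_j\theta(t-T_j)\,\theta(t-|\bx|)\,\psi_j=-i\sum_j\theta(t-T_j)\,\psi_j+r\,.
\ee
By \eqref{eq:tail}, the series for the remainder $r$ converges in $L^1$, with $\int|r|\le1$, and $r$ vanishes for $t<0$. The sum on the right converges as a tempered distribution, because its spatial Fourier transform is dominated by $|g|$ at all times. Hence $f$ is tempered and supported in the forward lightcone, and its Fourier transform $F$ is causal. For $\bk\in O$ and $\I\omega>0$,
\be
F(\omega,\bk)=\sum_jg_j(\bk)\,\frac{e^{i(\omega-E(\bk))T_j}}{\omega-E(\bk)}+\tilde r(\omega,\bk)\,,\qquad|\tilde r|\le1\,.
\ee
At each $\bk$ only finitely many terms are nonzero, and \eqref{eq:F} follows. If a real kernel is wanted one can replace $f$ by $f+\bar f$, which adds a term that is bounded near $\omega=E$.

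The argument did not use the particular form of $g$. For any smooth $g$ with the integrability stated in (i), the function $-F/G$ is causal and tends on shell to $2Eg/Z^2$. An essentially arbitrary smooth function on the shell therefore has a causal extension, and bounds on the forward amplitude need some further input.

\section{\label{secS}The $S$-matrix at fixed energies}
We return to the theories \eqref{eq:L} and scatter Goldstones, $k_1+k_2\to k_3+k_4$, with $s=(k_1+k_2)^2$, $t=(k_1-k_3)^2$ and $u=(k_1-k_4)^2$. Once the energies $\omega_i$ are fixed, so are the overlaps $Z_i\equiv Z(\omega_i)$ and the invariants $k_i^2=m_-^2(\omega_i)$. The Mandelstam variables then obey the linear constraint
\be
s+t+u=\sum_im_-^2(\omega_i)\,,
\ee
as for relativistic particles of unequal masses. The vertices are the derivatives $U_{abc}$ and $U_{abcd}$ of the potential at $\bar\varphi$. Defining
\be\label{eq:g}
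g_l(\omega,\omega')\equiv U_{abc}\,Z^a(\omega)Z^b(\omega')\,\bar e^c_l(\omega+\omega')
\ee
and using \eqref{eq:Gomega} for the internal lines, we find the tree-level amplitude
\be\label{eq:M}
\begin{split}
\M={}&-U_{abcd}Z_1^aZ_2^b\bar Z_3^c\bar Z_4^d+\sum_l\frac{g_l(\omega_1,\omega_2)\,\bar g_l(\omega_3,\omega_4)}{m_l^2(\omega_1+\omega_2)-s}\\
&+\sum_l\frac{g_l(\omega_1,-\omega_3)\,\bar g_l(\omega_4,-\omega_2)}{m_l^2(\omega_1-\omega_3)-t}
+\sum_l\frac{g_l(\omega_1,-\omega_4)\,\bar g_l(\omega_3,-\omega_2)}{m_l^2(\omega_1-\omega_4)-u}\,.
\end{split}
\ee
\emph{At fixed real energies the on-shell amplitude is a rational function of $s$ and $t$, and its poles are at real $s$, $t$ or $u$.} All the square roots depend on the energies only. The cut found in \cite{Hui} appears when these are tied to $s$: setting $\omega=\sqrt s/2$ in \eqref{eq:eigen} produces its branch point, $s=-M^4/\beta^2$.

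\subsection{Dispersion relation and positivity}
We take the forward limit by setting first $\omega_3=\omega_1$ and $\omega_4=\omega_2$, and then $t\to0$. The $t$-channel exchange does not depend on $s$, so it plays no role in the bounds and we drop it. The remaining variable is
\be\label{eq:nu}
\nu\equiv2k_1\cdot k_2=2\big(\omega_1\omega_2-|\bk_1||\bk_2|\cos\theta\big)\,,\qquad s=\Sigma+\nu\,,\quad u=\Sigma-\nu\,,
\ee
where $\Sigma\equiv k_1^2+k_2^2\le0$ and $\theta$ is the angle between the incoming momenta. Crossing acts as $(\nu,\omega_2)\to(-\nu,-\omega_2)$.

Fix a scale $\Lambda>0$, and call $\widetilde\M$ the forward amplitude minus its poles at $s<\Lambda^2$ and at $u<\Lambda^2$. If $\Lambda^2$ is below the nonzero eigenvalues of $H$ and the energies are small, only the two Goldstone poles are subtracted, and $\widetilde\M$ can be computed in the EFT. In the $U(1)$ model $m_+^2\ge M^2$, so with $\Lambda=M$ only the Goldstone poles are subtracted at any energy. Our second result is that, \emph{for every $\mu$ and all real $\omega_1,\omega_2$},
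\be\label{eq:DR}
\widetilde\M=c_0+c_1\nu+\frac{\nu^2}\pi\int_{\nu_0}^\infty\frac{\di x}{x^2}\left[\frac{\rho(x;\omega_1,\omega_2)}{x-\nu}+\frac{\rho(x;\omega_1,-\omega_2)}{x+\nu}\right],\qquad\rho\ge0\,,
\ee
where $\nu_0\equiv\Lambda^2-\Sigma\ge\Lambda^2$.

To prove it, note that in the forward limit each residue in \eqref{eq:M} is a modulus squared. Applying $(x\mp\nu)^{-1}=x^{-1}\pm\nu x^{-2}+\nu^2x^{-2}(x\mp\nu)^{-1}$ to each pole gives \eqref{eq:DR} with
\be\label{eq:rho}
\rho(x;\omega_1,\omega_2)=\pi\sum_{l:\ m_l^2\ge\Lambda^2}|g_l(\omega_1,\omega_2)|^2\,\delta\big(x+\Sigma-m_l^2(\omega_1+\omega_2)\big)\,.
\ee
At large $\nu$ the angle $\theta$ is complex, as stressed in \cite{MN}. We did not need the optical theorem of the superfluid, however, because the sign of $\rho$ comes from the hermiticity of $H-i\omega B$.

The result is not limited to the exchange of finitely many scalars. In appendix~\ref{appneutral} we couple the invariants of $\varphi$ to a gapped neutral sector, which may be strongly interacting and contain any spin. We show that \eqref{eq:DR} still holds if that sector satisfies the usual assumptions of Lorentz invariant dispersion theory.

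Expanding $\widetilde\M=\sum_nc_n(\omega_1,\omega_2)\,\nu^n$, Eq.~\eqref{eq:DR} gives, for any real polynomial $p(z)=\sum_{i\ge0}a_iz^i$,
\be
\sum_{i,j}a_ia_j\,c_{i+j+2}=\frac1\pi\int_{\nu_0}^\infty\frac{\di x}{x^3}\Big[\rho(x;\omega_1,\omega_2)\,p(1/x)^2+\rho(x;\omega_1,-\omega_2)\,p(-1/x)^2\Big]\,.
\ee
The integrand is non-negative, and it remains so when multiplied by $1-\nu_0^2/x^2$. As in the relativistic moment problem \cite{Moments,EFThedron}, we obtain two positive semidefinite matrices,
\be\label{eq:Hankel}
\big(c_{i+j+2}\big)_{i,j\ge0}\succeq0\,,\qquad\big(c_{i+j+2}-\nu_0^2\,c_{i+j+4}\big)_{i,j\ge0}\succeq0\,,
\ee
now for each pair of energies. The simplest consequences are
\be\label{eq:bounds}
c_2\ge\nu_0^2\,c_4\ge\nu_0^4\,c_6\ge\dots\ge0\,,\qquad c_3^2\le c_2\,c_4\,.
\ee

There is also a statement that involves physical kinematics only. For positive energies with $\omega_1+\omega_2<\Lambda$, both $s$ and $u$ are below $\Lambda^2$ at every real angle, so $|\nu|<\nu_0$. Since $\nu$ is linear in $\cos\theta$, Eq.~\eqref{eq:DR} implies
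\be
\frac{\partial^{2n}\widetilde\M}{\partial(\cos\theta)^{2n}}\ge0\qquad\text{for }n\ge1\,,\quad-1\le\cos\theta\le1\,.
\ee
In particular, the subtracted forward amplitude is a convex function of $\cos\theta$.

\subsection{Low energies and the speed of sound}
At leading order in derivatives a superfluid is described by $\mathcal L=P(X)$, where $X=(\partial\psi)^2$ and $P$ is the pressure \cite{Son}. Evaluating derivatives at $X=\mu^2$, the speed of sound and the energy density $\varepsilon$ obey
\be\label{eq:thermo}
c_s^{-2}=1+\frac{2\mu^2P''}{P'}\,,\qquad\varepsilon+P=2\mu^2P'\,.
\ee
The canonical field is defined by $\psi=\mu t+c_s\pi_c/\sqrt{2P'}$.

At fixed energies the cubic vertices $\dot\pi_c^3$ and $\dot\pi_c(\partial\pi_c)^2$ are at most linear in $\nu$, and so is the inverse propagator. Once their poles are subtracted, the exchange diagrams therefore contribute only to $c_0$ and $c_1$. The same holds for the vertices $\dot\pi_c^4$ and $\dot\pi_c^2(\partial\pi_c)^2$. The only remaining vertex is $a(\partial\pi_c)^4$, with $a=c_s^4P''/8P'^2$, and it contributes $4a$ to $c_2$. Operators with more derivatives correct $c_2$ by positive powers of the energies. Using \eqref{eq:thermo} and \eqref{eq:DR} we arrive at the sum rule
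\be\label{eq:sumrule}
\frac{c_s^2(1-c_s^2)}{\varepsilon+P}=2\,c_2(0,0)=\frac4\pi\int_{\Lambda^2}^\infty\frac{\di x}{x^3}\,\rho(x;0,0)\,.
\ee
The lowest bound is thus equivalent to $c_s\le1$. This extends to arbitrary density the link between positivity and subluminality that was found in \cite{Adams} on weak backgrounds. As a check, the $U(1)$ model has $\rho=\pi(2\lambda vc_s^2)^2\delta(x-M^2)$, $\varepsilon+P=\beta^2v^2/4$ and $c_s^2=M^2/\Delta^2$, so both sides equal $4c_s^4/M^2v^2$.

No stronger bound exists at this order for the theories \eqref{eq:L}. A single complex field of modulus $\sigma$ gives $P(X)=\max_\sigma[\frac12\sigma^2X-V(\sigma)]$, and every $P$ with $P'>0$ and $P''>0$ is such a Legendre transform \cite{BRV}. Hence $P'''$ and $P''''$ are arbitrary.

The other bounds constrain operators with more derivatives, and at zero energies they extend away from the forward limit. As $\omega_i\to0$ at fixed $s$ and $t$, the matrix $B$ drops out of the propagators and $Z\to c_se_-(0)$. The amplitude becomes $c_s^4$ times the Goldstone amplitude of the Lorentz invariant theory with potential $U$. The part of $\M$ that does not depend on the energies therefore obeys, at any $c_s$, the tree-level bounds on ratios of coefficients that follow from full crossing symmetry \cite{TWZ,CHVD}.

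\section{\label{secvector}A superfluid that violates the bounds}
One may ask whether \eqref{eq:DR} follows from microcausality and unitarity alone. It does not. Let us couple the current of the $U(1)$ model to a massive vector, which keeps the theory renormalizable:
\be
\mathcal L=|(\partial_\alpha-ieA_\alpha)\Phi|^2+m^2|\Phi|^2-\lambda|\Phi|^4-\frac14F_{\alpha\beta}F^{\alpha\beta}+\frac12m_A^2A_\alpha A^\alpha\,.
\ee
We write $\Phi=(v+h)e^{i\mu t+i\vartheta}/\sqrt2$ and $A_0=\bar A-a$, and now define $\beta\equiv2(\mu-e\bar A)$. The background equations are $m_A^2\bar A=ev^2\beta/2$ and $\lambda v^2=m^2+\beta^2/4$. They can be solved for any $v$ and $\beta$ by adjusting $\mu$ and $m^2$.

To find the amplitude at $\omega_i\to0$ we need only time-independent perturbations. With $\boldsymbol W\equiv\nabla\vartheta+e\boldsymbol A$, their Lagrangian is
\be
\begin{split}
\mathcal L={}&-\frac12(\nabla h)^2-\frac12M^2h^2+\frac12(\nabla a)^2+\frac12M_A^2a^2+\kappa\,ha\\
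&-\frac12(v+h)^2\boldsymbol W^2-\frac12m_A^2\boldsymbol A^2-\frac12(\nabla\times\boldsymbol A)^2+\dots\,,
\end{split}
\ee
where $M_A^2\equiv m_A^2+e^2v^2$, $\kappa\equiv e\beta v$, and the dots are interactions among $h$ and $a$ only. Eliminating $a$ with Gauss' law gives the propagator of $h$ at $s=-\bk^2$,
\be
G^{hh}(s)=\left[M^2-s+\frac{\kappa^2}{M_A^2-s}\right]^{-1}.
\ee
It is positive for real $\bk$, so static perturbations cost energy and the state is linearly stable.

An external Goldstone of vanishing energy has $h=a=0$ and $\boldsymbol W=(m_A^2/M_A^2)\nabla\vartheta$. The only tree diagrams are therefore exchanges of $h$ between two vertices $-vh\boldsymbol W^2$. In the $s$-channel each vertex is proportional to $2\bk_1\cdot\bk_2=-s$. In the forward limit,
\be
\M=\mathcal N\,\nu^2\big[G^{hh}(\nu)+G^{hh}(-\nu)\big]\,,\qquad\mathcal N>0\,.
\ee
For $M_A=M$ one has $G^{hh}=\frac12\sum_\pm(M^2\pm i\kappa-s)^{-1}$. The amplitude has poles off the real axis, and
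\be
c_4=2\mathcal N\,\frac{M^2(M^4-3\kappa^2)}{(M^4+\kappa^2)^3}\,.
\ee
The choice $e^2=\lambda$, $m_A^2=M^2/2$, $\beta=M$ gives $M_A=M$ and $\kappa^2=M^4/2$. Hence $c_4<0$ at arbitrarily weak coupling. By continuity, the complex poles and the sign of $c_4$ persist at small nonzero energies.

These poles are the complex screening masses known from charged condensates and from scalar--vector mixing at finite density \cite{Dolgov,Winstel}. Unlike the singularities removed in section~\ref{secLSZ}, they belong to the on-shell amplitude, and no choice of LSZ operator or of normalization of the states affects their position. The bounds \eqref{eq:Hankel} are thus a low-energy test of the type of UV completion.

\section{\label{secconc}Conclusions}
Breaking boosts does not spoil the primitive analyticity of the $S$-matrix. The operator that performs the LSZ reduction becomes non-local, but for a stable subluminal particle it can be chosen causal. For the $U(1)$ model it is given by Eq.~\eqref{eq:LU1}. Analyticity of this kind does not by itself lead to bounds. These come from the dispersion relation at fixed energies, Eq.~\eqref{eq:DR}, which holds at any density when the charge is carried by weakly coupled scalars interacting through a potential or through scalar operators of a neutral sector.

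We have not included loops of the charged fields. They give the Goldstone a width, and we do not know whether they produce complex singularities at fixed energies. We have also not obtained a bound on the amplitude, beyond $c_s\le1$, that holds for every UV completion. Section~\ref{secvector} shows that $c_4\ge0$ is not such a bound. It would be interesting to see whether microcausality restricts complex screening masses enough to give weaker, universal inequalities on the $c_n$.

\appendix
\section{\label{appneutral}Coupling to a neutral sector}
In this appendix we add to \eqref{eq:L} a gapped, Lorentz invariant, neutral sector, coupled through terms $I(\varphi)\,\mathcal O$. Here $I$ is an invariant function of the fields, for instance $|\Phi|^2$, and $\mathcal O$ is a scalar operator. Since $I$ is constant on the background, the new sector does not feel the breaking of boosts. Integrating it out exactly gives
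\be
S=S_0[\varphi]+\frac12\int\di^4x\;\dot\varphi^TB\varphi\,,
\ee
where $S_0$ is the action that the Lorentz invariant theory with potential $U$ would give at zero density. We treat $S$ at tree level.

Call $K_0(k^2)$, $S_{abc}$ and $S_{abcd}$ the two-, three- and four-point vertices of $S_0$. They depend on Lorentz invariants only, and the full kinetic matrix is $K=K_0+i\omega B$. In forward kinematics, at fixed $k_1^2,k_2^2\le0$ and for fixed vectors $Z_1,Z_2$, define
\be
J_c(s)\equiv S_{abc}Z_1^aZ_2^b\,,\qquad \mathcal A(s)\equiv S_{abcd}Z_1^aZ_2^b\bar Z_1^c\bar Z_2^d\,,\qquad
\mathsf X(s)\equiv\begin{pmatrix}\mathcal A(s)&J(\bar s)^\dagger\\J(s)&K_0(s)\end{pmatrix}.
\ee
Let $\Lambda_0>\Lambda$ be the gap of the neutral sector. For matrices we write $\I\mathsf X=(\mathsf X-\mathsf X^\dagger)/2i$. We make the following standard assumptions, all of which concern the \emph{Lorentz invariant} theory.
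\begin{enumerate}
\item[(a)] The K\"all\'en--Lehmann representation needs at most one subtraction:
\be
K_0(s)=s-H+\int_{\Lambda_0^2}^\infty\di\sigma(x)\left[\frac1{x-s}-\frac1x\right],\qquad\di\sigma\succeq0\,,\quad H\succeq0\,.
\ee
\item[(b)] $\mathsf X(s)=\mathsf X(\bar s)^\dagger$ is analytic, with tempered growth, away from the cut $s\ge\Lambda_0^2$ and, for $\mathcal A$, the cut $u\ge\Lambda_0^2$. As $\I s\to\pm\infty$, $\mathcal A=o(|s|^2)$ and $J=o(|s|^{3/2})$.
\item[(c)] $\I\mathsf X(s+i0)\succeq0$ for $s>0$.
\end{enumerate}
Condition (c) is unitarity: $\I\mathsf X$ is the Gram matrix of the amplitudes for two external legs, or one, to produce neutral states. For $k_{1,2}^2\le0$ and any $s>0$ there are real momenta with these invariants. Their energies differ from $\omega_{1,2}$, but $\mathsf X$ depends on the momenta only through the invariants. This is how the objection of \cite{MN} is avoided.

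We first check that the Goldstone has $k^2\le0$. Below the gap, (a) gives $\partial_sK\succeq1$. At $s=0$ the largest eigenvalue of $K=-H+i\omega B$ is non-negative, as in section~\ref{secmodel}. It therefore vanishes at some $s=m_-^2(\omega)\le0$.

The forward amplitude is $\mathcal A+\M_s+\M_u$, where
\be
\M_s=-J(\bar s)^\dagger K^{-1}J(s)\,,\qquad K=K_0(s)+i(\omega_1+\omega_2)B\,,
\ee
and $\M_u$ is obtained by crossing. The term proportional to $B$ is Hermitian, so for $\I s>0$ we have $\I K=\I K_0\succeq\I s$. Hence $\|K^{-1}\|\le1/|\I s|$. It follows that $\M_s$ has no complex singularities and is $o(|s|^2)$ as $\I s\to\pm\infty$. Below the gap it has at most $N$ poles, all simple, because the eigenvalues of $K$ increase strictly with $s$.

Next we find the sign of the discontinuity. Take $w=(1,y)$ with $y=-K^{-1}J$. Adding $i(\omega_1+\omega_2)B$ to the lower block of $\mathsf X$ gives a matrix that maps $w$ to $(\mathcal A+\M_s,0)$. This addition does not change the imaginary part, so
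\be\label{eq:Schur}
\I(\mathcal A+\M_s)=w^\dagger\,(\I\mathsf X)\,w\,.
\ee
Some care is needed in approaching the real axis, since $y$ can diverge there. Fix a compact interval of positive $s$ and write $\mathsf X=\mathsf X_1+\mathsf X_2$, where $\mathsf X_1$ is the Cauchy integral of the discontinuity over a slightly larger interval. By (c), $\I\mathsf X_1\succeq0$ in the upper half-plane. The remainder $\mathsf X_2$ is analytic and Hermitian on the interval. At $\I s=\epsilon$ we thus have $\|\I\mathsf X_2\|\le c\,\epsilon$ for some constant $c$, while by (a) the lower block of $\I\mathsf X_2$ is $\succeq\epsilon$. Then \eqref{eq:Schur} gives
\be
\I(\mathcal A+\M_s)\ge\epsilon\,\big(|y|^2-2c|y|-c\big)\ge-(c^2+c)\,\epsilon\,.
\ee
As $\epsilon\to0$ the imaginary part tends to a non-negative measure, which includes both poles and cuts. Its restriction to $s\ge\Lambda^2$ defines $\rho(x;\omega_1,\omega_2)$, with $x=s-\Sigma$. In this range $u<0$, so the only singularities of $\M_u$ are poles that have been subtracted. Crossing gives the left-hand cut. Thus $\widetilde\M$ is analytic away from real $|\nu|\ge\nu_0$, where $\nu\,\I\widetilde\M\ge0$.

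It remains to count subtractions. By temperedness, for some $n\ge1$,
\be
\widetilde\M(\nu)=p(\nu)+\frac{\nu^{2n}}\pi\int_{|x|\ge\nu_0}\frac{\di x\;\I\widetilde\M(x)}{x^{2n}(x-\nu)}
\ee
with $p$ a real polynomial. At $\nu=i\tau$ and large $\tau$ the last term is $o(\tau^{2n})$ and $\widetilde\M=o(\tau^2)$, so $\deg p<2n$. If $n\ge2$, we take the real part and divide by $\tau^{2n-2}$. This shows that
\be
\int_{|x|\ge\nu_0}\di x\,\frac{\I\widetilde\M(x)}{x^{2n-1}}\,\frac{\tau^2}{x^2+\tau^2}
\ee
stays bounded as $\tau\to\infty$. The integrand is non-negative, so by monotone convergence $\I\widetilde\M/x^{2n-1}$ is integrable and $n$ can be lowered by one. Repeating the step we reach $n=1$, which is \eqref{eq:DR}.

\section{\label{appU1}The amplitude of the $U(1)$ model}
Here we evaluate \eqref{eq:M} in the $U(1)$ model and compare it with known limits. With $n=(0,1)$ the vertices are
\be
U_{abc}=2\lambda v\,(n_a\delta_{bc}+n_b\delta_{ca}+n_c\delta_{ab})\,,\qquad U_{abcd}=2\lambda\,(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})\,.
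\ee
Set $\chi_i\equiv\chi(\omega_i)$, $\zeta_i\equiv\zeta(\omega_i)$ and $\chi_{12}\equiv\chi(\omega_1+\omega_2)$. Inserting \eqref{eq:eigen} into \eqref{eq:g} gives $(g_+,g_-)=2\lambda v\sqrt{\zeta_1\zeta_2}\,(\gamma_+,-i\gamma_-)$, with
\be
\begin{split}
\gamma_+(\omega_1,\omega_2)&=\cos(\chi_1+\chi_2-\chi_{12})-2\sin\chi_1\sin\chi_2\cos\chi_{12}\,,\\
\gamma_-(\omega_1,\omega_2)&=\sin(\chi_1+\chi_2-\chi_{12})+2\sin\chi_1\sin\chi_2\sin\chi_{12}\,.
\end{split}
\ee
The amplitude is $\M=2\lambda\sqrt{\zeta_1\zeta_2\zeta_3\zeta_4}\,(\mathcal F_s+\mathcal F_t+\mathcal F_u)$, where
\be
\mathcal F_s=-\cos(\chi_1+\chi_2)\cos(\chi_3+\chi_4)+M^2\sum_{l=\pm}\frac{\gamma_l(\omega_1,\omega_2)\,\gamma_l(\omega_3,\omega_4)}{m_l^2(\omega_1+\omega_2)-s}\,.
\ee
One obtains $\mathcal F_t$ by $s\to t$, $\omega_2\leftrightarrow-\omega_3$, and $\mathcal F_u$ by $s\to u$, $\omega_2\leftrightarrow-\omega_4$.

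\subsection*{Zero density}
For $\beta=0$ all the angles vanish and $\mathcal F_s=s/(M^2-s)$. Using $s+t+u=0$ we get $\M=v^{-2}\sum_{x=s,t,u}x^2/(M^2-x)$, the relativistic result.

\subsection*{High energies}
At large energies and fixed generic angles, $\chi_i\to\pi/4$, $\zeta_i\to1$ and the exchange terms vanish. Then $\mathcal F_s\to0$ and $\mathcal F_{t,u}\to-1$, so $\M\to-4\lambda$, as found in \cite{CDJLS,Hui}.

\subsection*{Low energies}
Take all energies equal to $\omega$, use units $M=1$ and set $\xi\equiv\beta^2\omega^2$. Counting $s,t,u$ and $\xi$ as of the same order, to second order we have $s+t+u=-4\xi+4\xi^2$ and
\be
\mathcal F_s=s-4\xi+s^2-12\xi s+56\xi^2-\frac{144\xi^3}{s+4\xi}\,,\qquad\mathcal F_t=t+4\xi+t^2+4\xi t-8\xi^2\,,
\ee
with $\mathcal F_u$ of the same form as $\mathcal F_t$. The first order cancels in the sum, leaving
\be
\M=2\lambda c_s^4\left[s^2+t^2+u^2-4\xi^2-16\xi\,\frac{(s+\xi)^2}{s+4\xi}\right].
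\ee
This agrees with the EFT amplitude in appendix C of \cite{CDJLS}.

\end{document}
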